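\documentclass[a4paper,11pt]{article}

\usepackage{amsmath, amssymb, amsfonts, amsthm}
\usepackage[english]{babel}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}

\newcommand{\sln}{{\mathfrak{sl}(n)}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\Cbb}{{\mathbb C}}
\newcommand{\Abb}{{\mathbb A}}
\newcommand{\As}{{\mathbb A_\sigma}}
\newcommand{\Ns}{{\mathcal S_\sigma}}
\newcommand{\Ocal}{{\mathcal O}}
\newcommand{\Fcal}{{\mathcal F}}
\newcommand{\Kcal}{{\mathcal K}}
\newcommand{\Xcal}{{\mathfrak X}}
\newcommand{\Hb}{{\mathrm H}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\rk}{\operatorname{rk}}
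\newcommand{\tr}{\operatorname{tr}}

\title{INVARIANT HILBERT SCHEMES\\ OF THE SHEETS OF $\sln$: A SHORT PROOF}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Jansou and Ressayre, the closures of the orbits in a sheet of $\sln$ form a connected component of an invariant Hilbert scheme. This component is the geometric quotient of the sheet, and it is an affine space.

We give a short proof, based on the rational canonical form and the normality of orbit closures. Flatness comes from comparing the ranks of two linear maps. Weyman's equations, Katsylo's quotient, the smoothness of sheets and asymptotic cones are no longer needed.
\end{abstract}

\section*{Introduction}

Consider a linear action of a complex reductive group. Its categorical quotient only sees the closed orbits. To put the other orbits into families, one may regard their closures as points of the invariant Hilbert schemes of Alexeev and Brion \cite{AB}. These schemes parametrize the stable closed subschemes whose algebra of functions has prescribed multiplicities.

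Jansou and Ressayre \cite{JR} carried this out for the adjoint action of $\SL(n)$. Let $\mathcal S$ be a sheet of $\sln$, that is, a maximal irreducible union of orbits of one dimension. The closures of these orbits all have the same Hilbert function $h$. The main theorem of \cite{JR} says that
$$
\begin{array}{cccc}
\theta : & \mathcal S/\SL(n) & \longrightarrow & \Hilb^{\SL(n)}_h(\sln)\\
 & \SL(n)\cdot x & \longmapsto & \overline{\SL(n)\cdot x}
\end{array}
$$
is an isomorphism from the geometric quotient of $\mathcal S$ onto a connected component, and that both are affine spaces.

Their proof is the only one we know. It first describes the quotient, using Katsylo's existence theorem \cite{K} and Kraft's theorem that $\mathcal S$ is smooth \cite{Kr}. It then defines a family by equations, and proves its flatness by means of asymptotic cones and of Weyman's theorem on the ideals of nilpotent orbit closures \cite{W}. The tangent space at the nilpotent orbit closure is computed from the normality theorem of Kraft and Procesi \cite{KP}. The other points are reached through a second Hilbert scheme, that of $\overline{\mathcal S}$, and an action of the multiplicative group. Of all these ingredients, we keep only the normality theorem.

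In Section~\ref{sec:fam}, we show that matrices whose orbits have constant dimension always give a flat family of orbit closures. No equations are involved: each multiplicity is both the rank of one linear map and the nullity of another, so it can jump neither up nor down.

In Section~\ref{sec:sheet}, we apply this twice. Applied to the rational canonical forms, it gives a finite injective morphism from an affine space to the Hilbert scheme. A bound on the tangent spaces, valid at all points of the image at once, shows that this is an isomorphism onto a component. Applied to the sheet itself, it gives a morphism with a section, which is the geometric quotient. Thus the existence of the quotient, and even the classification of the sheets, come out of the proof.

Section~\ref{sec:compl} is not needed for the theorem. There we recover the equations of the universal family given in \cite{JR}. We also show that the Hilbert scheme has no other component, which is the form in which the result is quoted in \cite{Br}.

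Several ideas are borrowed. Computing multiplicities from normality goes back to Kostant \cite{Ko}, and comparing them along a sheet to Borho and Kraft \cite{BK}. From \cite{JR} we take the parameter space, the plan of comparing its dimension with that of a tangent space, and the commutators of Lemma~\ref{trace}, which appear there for nilpotent matrices.

\section{Families of orbit closures}
\label{sec:fam}

We work over $\Cbb$. Points are closed points, and varieties are reduced but possibly reducible. We put $\g=\sln$, $R=\Cbb[\g]$ and $G=\PGL(n)$. The center of $\SL(n)$ acts trivially on $\g$, so $G$ and $\SL(n)$ have the same orbits and the same invariant Hilbert schemes in $\g$.

For $x\in\g$, we write $Z_x$ for the reduced closure of $G\cdot x$, and $E_x$ for the algebra of all matrices commuting with $x$. The stabilizer $G_x$ has Lie algebra $\g_x=E_x\cap\g$. It is connected, being the image of the group of units of $E_x$, which is open in a vector space.

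For a simple $G$-module $W$, let $M_W=(R\otimes W)^G$ be the space of equivariant morphisms $\g\to W$. We have the isotypical decompositions
\begin{equation}\label{iso}
R=\bigoplus_W M_W\otimes W^*,\qquad \Cbb[G]=\bigoplus_W W\otimes W^*,
\end{equation}
where $f\otimes\xi$ is the function $\xi\circ f$, and $w\otimes\xi$ is the function $g\mapsto\xi(gw)$.

Likewise, if $\Xcal\subseteq S\times\g$ is a $G$-stable closed subscheme, its sheaf of $\Ocal_S$-algebras decomposes as $\bigoplus_W\Fcal_W\otimes W^*$. One calls $\Xcal$ a \textit{family with Hilbert function $h$} if each $\Fcal_W$ is locally free of finite rank $h(W)$. (We index by the dual modules for convenience.) We use the following two results.

\begin{itemize}
\item The functor of families with Hilbert function $h$ is represented by a quasiprojective scheme $\Hilb^G_h(\g)$. Its tangent space at the subscheme with ideal $I$ is $\Hom^G_R(I,R/I)$ (\cite[Theorem 1.7 and Proposition 1.13]{AB}).
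\item The closure of any conjugacy class of complex square matrices is normal (\cite{KP}).
\end{itemize}

\begin{lem}\label{values}
For every $x\in\g$, the image of the evaluation map $M_W\to W$, $f\mapsto f(x)$, is the subspace $W^{\g_x}$ of vectors killed by $\g_x$.
\end{lem}

\begin{proof}
Adjoint orbits have even dimension, and only finitely many have a given characteristic polynomial. So the complement of $G\cdot x$ in the normal variety $Z_x$ has codimension at least $2$, and the restriction $R\to\Cbb[G\cdot x]$ is onto. As $G$ is reductive, $M_W\to(\Cbb[G\cdot x]\otimes W)^G$ is onto as well. Evaluation at $x$ identifies the last space with $W^{G_x}$, which equals $W^{\g_x}$ because $G_x$ is connected.
\end{proof}

The next proposition is the key step.

\begin{prop}\label{flat}
Let $S$ be a connected variety, and $z\mapsto x_z$ a morphism from $S$ to $\g$ such that $\dim\g_{x_z}$ is constant. Let $\Xcal\subseteq S\times\g$ be the reduced closure of the set of pairs $(z,g\cdot x_z)$, for $z\in S$ and $g\in G$.

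Then $h(W):=\dim W^{\g_{x_z}}$ does not depend on $z$, and $\Xcal$ is a family with Hilbert function $h$ whose schematic fiber at $z$ is $Z_{x_z}$. In particular, $z\mapsto Z_{x_z}$ is a morphism from $S$ to $\Hilb^G_h(\g)$.
\end{prop}

\begin{proof}
The spaces $\g_{x_z}=\ker(\operatorname{ad}x_z)$ have constant dimension, so they form a vector bundle $\Kcal$ on $S$. Fix $W$ and consider the maps
$$
\Ocal_S\otimes M_W\xrightarrow{\ \alpha\ }\Ocal_S\otimes W\xrightarrow{\ \beta\ }\Kcal^*\otimes W
$$
given at $z$ by $\alpha_z(f)=f(x_z)$ and $\beta_z(w)=(y\mapsto y\cdot w)$. Lemma~\ref{values} says that $\operatorname{im}\alpha_z=\ker\beta_z$, whence
$$
\rk\alpha_z+\rk\beta_z=\dim W .
$$
Both ranks are lower semicontinuous in $z$, so both are constant. As $S$ is reduced, the image $\Fcal_W$ of $\alpha$ is therefore a subbundle of $\Ocal_S\otimes W$, of rank $h(W)$, with fiber $\operatorname{im}\alpha_z$ at $z$.

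The sheaf of algebras of $\Xcal$ is the image of the comorphism
$$
\Ocal_S\otimes R\longrightarrow\Ocal_S\otimes\Cbb[G]
$$
of $(z,g)\mapsto(z,g\cdot x_z)$. In the decompositions (\ref{iso}), this comorphism is the direct sum of the maps $\alpha\otimes\operatorname{id}_{W^*}$. Hence its image is $\bigoplus_W\Fcal_W\otimes W^*$. The fiber of this image at $z$ is $\bigoplus_W\operatorname{im}\alpha_z\otimes W^*$. This is the image of the comorphism $R\to\Cbb[G]$ of $g\mapsto g\cdot x_z$, that is, $\Cbb[Z_{x_z}]$.
\end{proof}

We also need an upper bound for tangent spaces; it is the easy half of \cite[Proposition 1.2]{JR}. Let us call \textit{trace} on $E_x$ any linear form $\ell$ such that $\ell(ab)=\ell(ba)$ for all $a,b\in E_x$.

\begin{prop}\label{tangent}
Let $h$ be the Hilbert function of $Z_x$. The tangent space to $\Hilb^G_h(\g)$ at $Z_x$ embeds into the space of traces on $E_x$ that vanish at the identity matrix $I_n$.
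\end{prop}

\begin{proof}
Let $I\subseteq\m_x\subseteq R$ be the ideals of $Z_x$ and of $x$. The variety $Z_x$ is smooth at $x$, with tangent space $[\g,x]$. So $I/\m_xI$ is the annihilator of $[\g,x]$ in $\g^*$, which the form $\tr(ab)$ identifies with $\g_x$.

Given $u\in\Hom^G_R(I,R/I)$, the map $f\mapsto u(f)(x)$ is a $G_x$-invariant linear form $\ell$ on $I/\m_xI\simeq\g_x$. Thus $\ell$ kills $[\g_x,\g_x]$, and setting $\ell(I_n)=0$ extends it to a trace on $E_x=\g_x\oplus\Cbb I_n$. If $\ell=0$, then by equivariance every $u(f)$ vanishes on $G\cdot x$, so $u=0$.
\end{proof}

\section{The Hilbert scheme of a sheet}
\label{sec:sheet}

A matrix $x\in\g$ makes $\Cbb^n$ into a $\Cbb[t]$-module, and
\begin{equation}\label{dec}
\Cbb^n\simeq V_1\oplus\dots\oplus V_n,\qquad V_i=\Cbb[t]/(q_i),
\end{equation}
for unique monic polynomials $q_i$ such that $q_{i+1}$ divides $q_i$. These invariant factors classify the orbits. We put $q_{n+1}=1$ and $p_i=q_i/q_{i+1}$. The degrees $b_i=\deg q_i$ form a partition of $n$, which we call the \textit{type} of $x$. By (\ref{dec}), the dimension of $E_x$ is $\sum_{i,j}\min(b_i,b_j)$, so it depends only on the type.

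We fix a partition $\sigma=(b_1\geq b_2\geq\cdots)$ of $n$, and denote by $\Ns$ the set of elements of $\g$ of type $\sigma$. These sets are known to be the sheets (see \cite{Bo}), but we do not assume it.

\subsection{A morphism from an affine space}

Let $\As$ be the space of tuples $z=(p_1,\dots,p_n)$ of monic polynomials, of degrees $b_i-b_{i+1}$, such that
$$
\chi_z:=p_1\,p_2^2\cdots p_n^n
$$
has no term in $t^{n-1}$. This is one nontrivial linear condition on $b_1$ coefficients, so $\As$ is an affine space of dimension $b_1-1$.

Let $\rho(z)$ be the block diagonal matrix formed by the companion matrices of the polynomials $q_i=p_i\cdots p_n$. Its characteristic polynomial is $\chi_z$. The map $\rho:\As\to\g$ is a morphism with values in $\Ns$, and each orbit in $\Ns$ contains $\rho(z)$ for exactly one $z$. Proposition~\ref{flat}, applied to $\rho$, gives a Hilbert function $h_\sigma$ and a morphism
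$$
\phi:\As\longrightarrow\Hb:=\Hilb^G_{h_\sigma}(\g),\qquad z\longmapsto Z_{\rho(z)} .
$$

\begin{lem}\label{finite}
The morphism $\phi$ is injective and finite.
\end{lem}

\begin{proof}
It is injective because an orbit is determined by its closure.

The value of $h_\sigma$ at the trivial module is $1$. So the invariant functions on the universal family form an $\Ocal_\Hb$-algebra which is locally free of rank $1$, hence equal to $\Ocal_\Hb$. The coefficients of the characteristic polynomial thus define a morphism $\eta:\Hb\to\Abb^n$, and $\eta(\phi(z))=\chi_z$. The coefficients of a monic factor of $\chi_z$ are integral over those of $\chi_z$, so $\eta\circ\phi$ is finite. As $\Hb$ is separated, $\phi$ is finite.
\end{proof}

\subsection{Tangent spaces}

\begin{prop}\label{bound}
For every $x\in\Ns$, we have $\dim T_{Z_x}\Hb\leq b_1-1$.
\end{prop}

The usual trace does not vanish at $I_n$, so this follows from Proposition~\ref{tangent} and the next lemma.

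\begin{lem}\label{trace}
For every $x\in\Ns$, the space of traces on $E_x$ has dimension at most $b_1$.
\end{lem}

\begin{proof}
Let $e_i\in E_x$ be the projector onto $V_i$ in (\ref{dec}), with $V_{n+1}=0$ and $e_{n+1}=0$. A trace $\ell$ satisfies $\ell(a)=\sum_i\ell(e_iae_i)$, and $e_iE_xe_i=\Cbb[x]e_i$. So $\ell$ is determined by the linear forms $\ell_i(f)=\ell(f(x)e_i)$ on $\Cbb[t]$.

Let $u:V_i\to V_{i+1}$ be the natural surjection, and $v:V_{i+1}\to V_i$ the multiplication by $p_i$. Extended by zero, they are elements of $E_x$ such that $vu=p_i(x)e_i$ and $uv=p_i(x)e_{i+1}$. Hence
$$
\ell_i(p_if)=\ell_{i+1}(p_if)\qquad\text{for all } f\in\Cbb[t].
$$
By Euclidean division, $\ell_i$ is determined by $\ell_{i+1}$ and by the numbers $\ell_i(t^k)$ for $0\leq k<\deg p_i$. As $\ell_{n+1}=0$, the trace $\ell$ is determined by $\sum_i\deg p_i=b_1$ of its values.
\end{proof}

\subsection{Conclusion}

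Let $\Hb_\sigma$ be the connected component of $\Hb$ that contains the image of $\phi$, with its structure of open subscheme. It contains in particular $\phi(0)$, the closure of the nilpotent orbit of type $\sigma$.

\begin{teo}[Jansou--Ressayre]\label{main}~
\begin{enumerate}
\item[(i)] The morphism $\phi$ is an isomorphism from $\As\simeq\Abb^{b_1-1}$ onto $\Hb_\sigma$.
\item[(ii)] The sets $\Ns$ are the sheets of $\sln$. The map $\pi:\Ns\to\Hb_\sigma$, $x\mapsto Z_x$, is a morphism and a geometric quotient. In other words, $\Ns/\SL(n)$ exists and $\theta:\Ns/\SL(n)\to\Hb_\sigma$ is an isomorphism.
\end{enumerate}
\end{teo}

\begin{proof}
(i) By Lemma~\ref{finite}, the image $Y$ of $\phi$ is a closed irreducible subvariety of $\Hb$ of dimension $b_1-1$. At any point $y$ of $Y$, Proposition~\ref{bound} gives
$$
b_1-1\leq\dim\Ocal_{\Hb,y}\leq\dim T_y\Hb\leq b_1-1 .
$$
So $\Ocal_{\Hb,y}$ is regular. In particular it is a domain, and so it equals its quotient $\Ocal_{Y,y}$, which has the same dimension. Thus $Y$ is a smooth, open and closed subscheme of $\Hb$, and $Y=\Hb_\sigma$. The morphism $\As\to Y$ is bijective, hence birational since we are in characteristic zero. Being finite with normal target, it is an isomorphism.

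(ii) The set $\Ns=G\cdot\rho(\As)$ is irreducible, and its orbits have a common dimension $d$. Let $S$ be the connected component containing $\Ns$ of the locally closed subvariety $\{x\in\g\mid\dim G\cdot x=d\}$. By Proposition~\ref{flat}, the map $\pi:x\mapsto Z_x$ is a morphism from $S$ to $\Hb$, and its image lies in $\Hb_\sigma$ because $S$ is connected. By (i), every $x\in S$ then has the same orbit closure, hence the same orbit, as some $\rho(z)$. So $S=\Ns$. As the sets $\Ns$ are irreducible and cover $\g$, they are exactly the sheets.

The fibers of $\pi:\Ns\to\Hb_\sigma$ are the orbits, and $r=\rho\circ\phi^{-1}$ is a section of $\pi$. If $\Omega$ is a subset of $\Hb_\sigma$ such that $\pi^{-1}(\Omega)$ is open, then $\Omega=r^{-1}(\pi^{-1}(\Omega))$ is open. Any invariant regular function $f$ on $\pi^{-1}(\Omega)$ is the pullback of the regular function $f\circ r$ on $\Omega$. So $\pi$ is a geometric quotient.
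\end{proof}

\begin{rem}
The finite morphism $\eta\circ\phi$ need not be injective. For $\sigma=(3,1)$, the pairs $(p_1,p_2)=((t-1)^2,t+1)$ and $((t+1)^2,t-1)$ give the same characteristic polynomial. So a fiber of the categorical quotient of $\overline{\Ns}$ is not always a single orbit closure, as it is taken to be in the proof of \cite[Lemma 3.7]{JR} (arXiv version). Lemma~\ref{finite} replaces that step.
\end{rem}

\section{Complements}
\label{sec:compl}

\subsection{Equations of the universal family}

By Theorem~\ref{main}, the family $\Xcal\subseteq\As\times\g$ that Proposition~\ref{flat} attaches to $\rho$ is the universal family over $\Hb_\sigma$. Let us check that it is the family written down in \cite{JR}.

For $(z,y)\in\As\times\g$ and $1\leq i\leq n$, divide each minor of size $n+1-i$ of $tI_n-y$ by the monic polynomial $q_iq_{i+1}\cdots q_n$ attached to $z$. Let $J'\subseteq\Cbb[\As]\otimes R$ be the ideal generated by the coefficients of the remainders. Weyman's theorem (\cite{W}, in the form recalled in \cite[\S3]{JR}) states that, for $z=0$, these coefficients generate the ideal of $Z_{\rho(0)}$. We use it only for the following statement, of which it is a special case.

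\begin{prop}
The ideal $J$ of $\Xcal$ is equal to $J'$.
\end{prop}

\begin{proof}
If $y$ is conjugate to $\rho(z)$, then $q_i\cdots q_n$ is the greatest common divisor of the minors in question. So $J'\subseteq J$. Multiplying $y$ and the roots of all the $p_i$ by a common scalar defines a positive grading of $\Cbb[\As]\otimes R$, for which both ideals are homogeneous. Let $\m$ be the ideal of $0$ in $\As$. By flatness, $J/\m J$ is the ideal of the fiber $Z_{\rho(0)}$. So Weyman's theorem gives $J=J'+\m J$, and $J=J'$ by the graded Nakayama lemma.
\end{proof}

\subsection{Connectedness}

\begin{prop}
The scheme $\Hb=\Hilb^G_{h_\sigma}(\g)$ is equal to its component $\Hb_\sigma$.
\end{prop}

\begin{proof}
For a partition $\mu$ of $Nn$ with at most $n$ parts, let $W_\mu$ be the simple $G$-module $S_\mu(\Cbb^n)\otimes\det^{-N}$, where $S_\mu$ is the Schur functor. Let $\tau$ be a partition of $n$, with conjugate partition $(c_1,c_2,\dots)$. A diagonal matrix in $\g$ whose eigenvalues have multiplicities $c_j$ is of type $\tau$. So $h_\tau(W_\mu)$ is the dimension of the space of invariants of $\prod_j\GL(c_j)$ in $W_\mu$. By the branching rule, this is the coefficient of the Schur function $s_\mu$ in $\prod_js_{(N^{c_j})}$. This product is $s_{N\tau}$ plus terms that are lower for the dominance order (see \cite[I.5 and I.6]{M}). Hence
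\begin{equation}\label{dom}
h_\tau(W_{N\tau})=1,\qquad\text{and}\qquad h_\tau(W_\mu)\neq0\ \Longrightarrow\ \mu\leq N\tau .
\end{equation}

Now let $X\subseteq\g$ be a point of $\Hb$. Choose a Borel subgroup $TU$ of $G$, with $T$ a maximal torus and $U$ unipotent, and let $\lambda$ be the highest weight of $W_\sigma^*$. Let $C_N$ be the subspace of $\Cbb[X]^U$ of weight $N\lambda$; its dimension is $h_\sigma(W_{N\sigma})=1$. The algebra $\Cbb[X]^U$ is finitely generated (\cite[Lemma 1.2]{AB}). So is $\bigoplus_{N\geq0}C_N$, which is the algebra of $T$-invariants in $\Cbb[X]^U[u]$, for an indeterminate $u$ of weight $-\lambda$. As it has infinite dimension, some $f\in C_N$ with $N\geq1$ is not nilpotent.

Choose $x\in X$ such that $f(x)\neq0$, and let $\tau$ be its type. The restriction of $f$ to $Z_x\subseteq X$ is nonzero, so $h_\tau(W_{N\sigma})\neq0$, and $\sigma\leq\tau$ by (\ref{dom}). The inclusion $Z_x\subseteq X$ also gives $h_\sigma(W_\tau)\geq h_\tau(W_\tau)=1$, so $\tau\leq\sigma$. Thus $\tau=\sigma$. The surjection $\Cbb[X]\to\Cbb[Z_x]$ is then a map between modules with the same finite multiplicities. So $X=Z_x$, which is a point of $\Hb_\sigma$.
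\end{proof}

\end{document}
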